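\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\oml}{\Omega^\ell}
\newcommand{\omm}{\Omega^m}
\newcommand{\hW}{\widehat W_h}
\newcommand{\tW}{\widetilde W_h}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\ED}{\mathcal E_D}
\newcommand{\Bop}{\mathcal B}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[BDDC and FETI-DP on minimum cut partitions]{BDDC and FETI-DP for the Virtual Element Method on Minimum Cut Partitions}
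\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition number bounds for BDDC and FETI-DP assume that the subdomains are regular. In practice the subdomains come from a graph partitioner, which only tries to minimize the cut under a bound on the load. We prove that in two dimensions this is enough. On a quasi-uniform polygonal tessellation, every solution of the balanced graph partitioning problem gives a polylogarithmic condition number, with no assumption on the shape of the subdomains. The classical bound $C(1+\log(Hk^2/h))^2$ holds for every partition that is stable under transfers of sets of elements between two parts. Any partition can be made stable in polynomial time, with no increase of the cut and an arbitrarily small relative increase of the load. The results hold for virtual elements of any order $k$, and include linear finite elements.
\end{abstract}

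\maketitle

\section{Introduction}

Polygonal tessellations make it easy to discretize complicated geometries, and the virtual element method (VEM) \cite{basicVEM} provides conforming approximations of any order on them. For the parallel solution of the resulting linear systems, two standard choices are the BDDC \cite{Dohrmann} and FETI-DP \cite{Farhat} preconditioners. Bertoluzza, Pennacchio and Prada \cite{BPP} proved that their condition numbers are bounded by a constant times
\begin{equation}\label{classical}
(1+\log(Hk^2/h))^2,
\end{equation}
as for finite elements \cite{TW}. Here $H$ is the size of the subdomains, $h$ that of the elements and $k$ the order. The three dimensional case is treated in \cite{BPP3}. This analysis applies to tessellations that refine a given coarse decomposition into regular polygons, and more general tessellations are left open in \cite{BPP}. One remedy, tested in \cite{PBPL}, is to cut the elements along a regular coarse grid.

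The usual practice is different: the tessellation comes first, and a graph partitioner such as METIS \cite{KK} splits it. This has motivated a theory for irregular subdomains. In the plane, Klawonn, Rheinbach and Widlund \cite{KRW} proved the log-squared bound for FETI-DP on John and Jones domains, and Dohrmann, Klawonn and Widlund \cite{DKW} analyzed overlapping Schwarz methods on John domains. Schwarz methods for virtual elements on irregular subdomains are studied in \cite{Calvo,CH}. In this theory the regularity of the subdomains is a hypothesis, and the constants depend on it. A partitioner does not control these constants. Its objective is the number of edges on the interface, called the cut, and its constraint is the number of elements in each part. To the best of our knowledge, no polylogarithmic bound has been derived from this objective.

Here we derive such bounds for the unmodified preconditioners, with vertex constraints and coefficient scaling. Let $M$ be the largest number of elements allowed in a part, and put $H=h\sqrt M$. If the partition minimizes the cut, with any fixed positive tolerance on the load, we show that both condition numbers are bounded by a constant times
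\[
(1+\log(H/h))^6\,(1+\log(Hk^2/h))^2 .
\]
If the partition is \emph{stable}, meaning that little is gained by transferring a set of elements from one part to another, we recover exactly \eqref{classical}; see Theorem \ref{thm:main}. The constants are independent of the number of subdomains and of the coefficient jumps between them. The parts may be disconnected, have holes, or touch themselves.

Stability can be tested and enforced by maximum flow computations, without increasing the cut (Proposition \ref{prop:refine}). The bound \eqref{classical} is therefore available for the output of any partitioner after a refinement step. Such a step cannot be dispensed with in general. A partition can have a nearly optimal cut, admit no improving move of a single element, and still give a condition number of order at least $H/h$ (Proposition \ref{prop:example}).

The idea of deducing regularity from a comparison of perimeters comes from geometric measure theory. David and Semmes \cite{DS} related quasiminimal surfaces to John domains, see also \cite{LT}. Restoring or penalizing a volume constraint is a standard device for minimal clusters \cite{Maggi}. We use no result of that theory, since our competitors must follow the tessellation and our constants must not depend on the number of parts. We show directly that, at each scale, an interface curve approaches itself or another curve in only a few places. This property replaces the trace and extension theorems of the classical analysis.

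Section \ref{sec:vem} recalls the discretization, and Section \ref{sec:dd} defines the partitions and the preconditioners. The bounds are proved in Section \ref{sec:analysis}. Section \ref{sec:realize} describes the refinement step and Section \ref{sec:example} contains the counterexample.

\section{The virtual element method (VEM)}\label{sec:vem}

Let $\Omega\subset\mathbb R^2$ be a bounded, connected Lipschitz polygon. The model problem is
\[
-\nabla\cdot(\rho\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\]
Let $\Th$ be a tessellation of $\Omega$ into $n$ closed simple polygons of diameter at most $h$. Each edge either belongs to two elements or lies on $\partial\Omega$. The coefficient has a constant value $\rho_K>0$ on each element $K$. As in \cite{BPP}, the tessellation is shape regular and quasi-uniform.

\begin{assumption}\label{ass:mesh}
There is $\gamma_0>0$ such that each element is star-shaped with respect to a disc of radius $\gamma_0h$, and any two of its vertices are at distance at least $\gamma_0h$.
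\end{assumption}

For $k\ge1$, and with $\mathbb P_{-1}=\{0\}$, the local and global spaces are
\begin{gather*}
V^{K,k}=\{v\in H^1(K):\ v|_{\partial K}\in C^0(\partial K),\ v|_e\in\mathbb P_k\ \text{for each edge }e,\ \Delta v\in\mathbb P_{k-2}\},\\
V_h=\{v\in H^1_0(\Omega):\ v|_K\in V^{K,k}\ \text{for all }K\in\Th\}.
\end{gather*}
The discrete bilinear form is $a_h=\sum_Ka_h^K$. We only use the symmetry and the stability of the local forms.

\begin{assumption}\label{ass:stab}
There are $c_0,c_1>0$ with $c_0\rho_K|v|_{1,K}^2\le a_h^K(v,v)\le c_1\rho_K|v|_{1,K}^2$ for all $K$ and all $v\in V^{K,k}$.
\end{assumption}

We write $a\lesssim b$, or $a=O(b)$, if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on the shape of $\Omega$, on the constants in Assumptions \ref{ass:mesh}, \ref{ass:stab} and \ref{ass:rho}, and on the parameter $\varepsilon$ or $\Lambda$ of Definition \ref{def:part}. For common stabilizations $c_0$ and $c_1$ depend on $k$. This is the only way in which $k$ enters $C$.

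From now on we rescale $\Omega$ so that $h=1$. Elements then have area $\simeq1$ and $O(1)$ edges, each of length $\simeq1$.

For an edge $e$, let $\bar v_e$ be the mean of $v$ on $e$, $I_ev$ its linear interpolant and $\delta_ev$ the difference of its values at the endpoints. The trace theorem on $K$ and the polynomial inequalities of \cite[Section 6]{BCMP} give, for $v\in V^{K,k}$ and $e\subset\partial K$,
\begin{equation}\label{local1}
\|v-\bar v_e\|_{L^\infty(e)}^2\lesssim(1+\log k)|v|_{1,K}^2,\qquad
\|v-I_ev\|_{H^{1/2}_{00}(e)}^2\lesssim(1+\log k)^2|v|_{1,K}^2 .
\end{equation}
The space $V^{K,k}$ contains the harmonic extensions of its traces, and for harmonic $v\in V^{K,k}$ the inverse trace theorem gives
\begin{equation}\label{local2}
|v|_{1,K}^2\lesssim\sum_{e\subset\partial K}\Big(|\delta_ev|^2+\|v-I_ev\|^2_{H^{1/2}_{00}(e)}\Big).
\end{equation}

\section{Domain decomposition by graph partitioning}\label{sec:dd}

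We identify a set of elements, or of edges, with its union, and $|\cdot|$ denotes its cardinality. Two elements are adjacent if they share an edge. For a set $A$ of elements, $\partial A$ is the set of edges that belong to exactly one element of $A$. For disjoint sets $A$ and $A'$, $\cut(A,A')$ is the number of edges they share.

A partition $\pi$ splits $\Th$ into $N$ possibly empty \emph{parts} $P_1,\dots,P_N$, and $\cut(\pi)=\sum_{i<j}\cut(P_i,P_j)$. We fix an integer $M\le2n$ and call $\pi$ admissible if $|P_i|\le M$ for all $i$. Since $h=1$, we have $H=\sqrt M$. We set
\[
L=1+\log(Hk^2).
\]

\begin{definition}\label{def:part}
Let $\pi$ be admissible, $\varepsilon>0$ and $\Lambda\ge1$.
\begin{enumerate}[(i)]
\item $\pi$ is \emph{optimal} with tolerance $\varepsilon$ if $M\ge(1+\varepsilon)n/N$ and no admissible partition has a smaller cut.
\item $\pi$ is \emph{stable} with constant $\Lambda$ if, for all $i\ne j$ and all $A\subset P_i$,
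\begin{equation}\label{stable}
\cut(A,P_j)\le\Lambda\cut(A,P_i\setminus A)+\Lambda|A|/\sqrt M .
\end{equation}
\end{enumerate}
\end{definition}

Both notions involve only the adjacency graph of the elements. The first describes the solutions of the balanced graph partitioning problem \cite{AR}. For the second, observe that moving $A$ to $P_j$ lowers the cut by $\cut(A,P_j)-\cut(A,P_i\setminus A)$. A partition is thus stable if no such move gains more than $\Lambda/\sqrt M$ per element moved. Conditions of a similar form occur in expander decompositions of graphs \cite{GRST}. Optimality does not directly give \eqref{stable}, because $P_j$ may be full.

The \emph{subdomains} $\oml$ are the connected components of the parts with respect to adjacency.

\begin{assumption}\label{ass:rho}
For each $\ell$ there is $\rho_\ell>0$ with $\rho_K\simeq\rho_\ell$ for all $K\subset\oml$.
\end{assumption}

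The numbers $\rho_\ell$ are arbitrary. Material interfaces that are prescribed before partitioning are treated in Section \ref{sec:ext}.

Let $\Gamma$ be the set of edges between different subdomains, so that $|\Gamma|=\cut(\pi)$. All vertices of the graph $\Sigma=\Gamma\cup\partial\Omega$ have degree at least two. Those of degree at least three are the \emph{cross points}. They divide $\Sigma$ into \emph{branches}, which are simple paths or simple closed curves. On a closed branch without cross points we choose one vertex to serve as both endpoints. An \emph{arc} is a sequence of consecutive edges of a branch, traversed from one endpoint towards the other.

The branches in $\Gamma$ are the \emph{macro edges}. Each has one subdomain on its left and another on its right. Their endpoints not on $\partial\Omega$ are the \emph{primal vertices}.

Let $V_h^\ell=V_h|_{\oml}$ and $W_h=\prod_\ell V_h^\ell|_{\partial\oml}$. For $w=(w^\ell)_\ell\in W_h$, we also denote by $w^\ell$ its extension in $V_h^\ell$ of minimal discrete energy. The Schur complement form is
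\[
s(w,v)=\sum_\ell\sum_{K\subset\oml}a_h^K(w^\ell,v^\ell),\qquad s(w,w)\simeq\sum_\ell\rho_\ell|w^\ell|^2_{1,\oml}.
\]
Let $\tW\subset W_h$ consist of the functions that are continuous at the primal vertices, and $\hW\subset\tW$ of those that are continuous across $\Gamma$. A function in $\tW$ of zero energy is constant on each subdomain, hence continuous, hence zero. So $s$ defines positive definite operators $\tS$ on $\tW$ and $\hS$ on $\hW$.

\subsection*{The BDDC Preconditioner}
Fix $\alpha\ge1/2$. The projection $\ED:\tW\to\hW$ is defined, on a macro edge $E$ between $\oml$ and $\omm$, by
\[
\ED w=d_E^\ell w^\ell+d_E^mw^m,\qquad d_E^\ell=\frac{\rho_\ell^\alpha}{\rho_\ell^\alpha+\rho_m^\alpha},\qquad d_E^m=1-d_E^\ell .
\]
These weights satisfy
\begin{equation}\label{weights}
\rho_\ell(d_E^m)^2\le\min\{\rho_\ell,\rho_m\}.
\end{equation}
BDDC preconditions $\hS$ with $\ED\tS^{-1}\ED^T$.

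\subsection*{The FETI-DP Preconditioner}
Let $\Bop$ map $w\in\tW$ to its jump across $\Gamma$, and define $\Bop_D^T$ on the range of $\Bop$ by $\Bop_D^T\Bop=I-\ED$. FETI-DP preconditions $\Bop\tS^{-1}\Bop^T$ with $\Bop_D\tS\Bop_D^T$.

\section{Analysis of the two preconditioners}\label{sec:analysis}

By \cite[Theorem 4.1]{MS}, the eigenvalues of both preconditioned operators lie in $[1,\omega]$, where
\begin{equation}\label{omega}
\omega=\max_{0\ne w\in\tW}\frac{s(\ED w,\ED w)}{s(w,w)} .
\end{equation}
We bound $\omega$ for both kinds of partition at once. We put $\chi=0$ if $\pi$ is stable and $\chi=1$ if it is optimal, and
\[
p=1+\chi\log H .
\]

We denote by $B(x,r)$ a closed disc. A \emph{cycle} is a set of edges with even degree at each vertex, and sets of edges are added modulo $2$. Since $H\lesssim\diam\Omega$, the following holds for every sufficiently small constant $\theta>0$, all $r\ge1$ and all sets $A$ of elements.
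\begin{enumerate}[(M1)]
\item A disc of radius $r$ meets $O(r^2)$ elements and $O(r)$ edges of $\partial\Omega$. A circle of radius $r$ meets $O(r)$ elements.
\item $|A|^{1/2}\lesssim|\partial A|$, and hence $|A|\lesssim\diam(A)\,|\partial A|$.
\item If $\diam A\le\theta H$, then $|\partial A|\lesssim|\partial A\setminus\partial\Omega|$.
\item Two vertices at distance at most $r$ are joined by a path of $O(r)$ edges.
\item A cycle of diameter at most $\theta H$ equals $\partial A$ for a unique $A$, which lies in its convex hull. Sums of cycles correspond to symmetric differences of sets.
\end{enumerate}
Indeed, (M1) follows by comparing areas and lengths, and (M2) is the isoperimetric inequality. For (M3), write $\partial\Omega$ locally as a Lipschitz graph and note that a vertical line entering $A$ through $\partial\Omega$ leaves it through $\partial A\setminus\partial\Omega$. For (M4), follow the boundaries of the elements met by a curve of length $O(r)$ in $\overline\Omega$. For (M5), take the interior of the cycle modulo $2$, which is too small to contain a hole of $\Omega$.

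Two further smallness conditions on $\theta$ appear below. The constants in (M1)--(M5) and in \eqref{compare} do not depend on $\theta$. We assume in the proofs of Section \ref{sec:geometry} that $H$ is larger than a suitable constant. For bounded $H$, the three statements used afterwards (Lemmas \ref{lem:compare}(ii), \ref{lem:count} and \ref{lem:singular}) follow at once from (M1) and $|P_i|\le H^2$.

\subsection{The geometry of the interface}\label{sec:geometry}

We begin with a standard splitting argument.

\begin{lemma}\label{lem:split}
There is $C_s=C_s(\gamma_0)$ with the following property. For each integer $a\ge1$, every set $P$ of elements splits into sets $A_t$ with
\[
|A_t|\le a,\qquad\diam A_t\le C_s\sqrt a,\qquad\sum_t\cut(A_t,P\setminus A_t)\le C_s|P|/\sqrt a .
\]
If $|P|\ge a$, there is $A\subset P$ with $a\le|A|\le2a$ and $\cut(A,P\setminus A)\le C_s|A|/\sqrt a$.
\end{lemma}

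\begin{proof}
The centers of the discs in Assumption \ref{ass:mesh} are at least $2\gamma_0$ apart, so a square of side $\gamma_0\lfloor\sqrt a\rfloor$ contains at most $a$ of them. Group the elements by the position of their centers in a randomly translated grid of such squares. Two adjacent elements are separated with probability $O(1/\sqrt a)$, so some translation gives the first claim. For the second, order the nonempty $A_t$ by increasing ratio $\cut(A_t,P\setminus A_t)/|A_t|$ and take the shortest initial union with at least $a$ elements.
\end{proof}

\begin{lemma}\label{lem:compare}
\begin{enumerate}[(i)]
\item For every $j$ and every set $A$ of elements with $\diam A\le\theta H$,
\begin{equation}\label{compare}
\cut(A\setminus P_j,P_j)\lesssim|\partial A\setminus\Sigma|+|A|/H+\chi|A|^{1/2}.
\end{equation}
\item Every macro edge has $O(H)$ edges.
\item A disc of radius $r$, with $1\le r\lesssim H$, meets $O(r)$ edges of $\Sigma$.
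\end{enumerate}
\end{lemma}

\begin{proof}
In (iii), by (M1) and a covering, it suffices to count the edges of $\Gamma$ for $r\le\theta H$. Let $U$ be the set of elements that meet the disc. An edge of $\Gamma$ that meets the disc has both its elements in $U$. An edge of $\partial U\setminus\Sigma$ belongs to an element that meets the bounding circle. Hence $|\partial U\setminus\Sigma|\lesssim r$, and also $|U|\lesssim r^2$.

\emph{Stable partitions.} For (i), apply \eqref{stable} to $A\cap P_i$ and sum over $i\ne j$. For (ii), take $A=P_i$ in \eqref{stable}. For (iii), note that the adjacency graph of the subdomains is planar, being a contraction of the adjacency graph of the elements. Removing repeatedly a vertex of degree at most five, we orient it with all out-degrees at most five. By \eqref{stable}, the number of edges to be counted is at most
\[
\sum_\ell\sum_{m:\,\ell\to m}\cut(U\cap\oml,\omm)\le5\Lambda\big(|\partial U\setminus\Sigma|+|U|/H\big)\lesssim r .
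\]

\emph{Optimal partitions.} A smallest part $P_*$ has room for $\mu=\lfloor M-n/N\rfloor\simeq H^2$ more elements. We require $\theta$ to be so small that a disc of radius $\theta H$ meets at most $\mu/2$ elements. Moving $U$ to $P_*$ is then admissible. This removes from the cut all edges that meet the disc, and adds at most $|\partial U\setminus\Sigma|$ edges. Optimality gives (iii).

We prove \eqref{compare} for every $A$ with $|A|\le\mu/2$. Replacing $A$ by $A\setminus P_j$ does not increase the right hand side, so assume $A\cap P_j=\emptyset$ and $A\neq\emptyset$. Moving $A$ to $P_j$ lowers the cut by at least $\cut(A,P_j)-|\partial A\setminus\Sigma|$. If $P_j$ now has more than $M$ elements, it is not $P_*$. In that case Lemma \ref{lem:split} gives a subset of it with between $|A|$ and $2|A|$ elements, whose transfer to $P_*$ raises the cut by at most $2C_s|A|^{1/2}$. The result is admissible, so optimality yields
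\[
\cut(A,P_j)\le|\partial A\setminus\Sigma|+2C_s|A|^{1/2}.
\]
For (ii), apply the second part of Lemma \ref{lem:split} repeatedly with $a=\lfloor\mu/4\rfloor$. This splits $P_i$ into $O(1)$ sets of at most $\mu/2$ elements, with $O(H)$ edges between them. Summing the last inequality over these sets gives $\cut(P_i,P_j)\lesssim H$.
\end{proof}

\begin{lemma}\label{lem:count}
A disc of radius $O(H)$ meets $O(p)$ subdomains and $O(p)$ branches.
\end{lemma}

\begin{proof}
We first claim that, for $0<r\le H$,
\begin{equation}\label{long}
B(x,r)\ \text{meets }O(1)\text{ subdomains of diameter larger than }4r .
\end{equation}
For $r<1$ this is (M1). Let $r\ge1$. Each such subdomain meets every circle about $x$ with radius in $(r,2r)$. If there are at least two of them, none contains one of these circles in its interior, so the boundary of each meets all the circles. Each therefore has at least $r$ boundary edges meeting $B(x,2r)$, and \eqref{long} follows from Lemma \ref{lem:compare}(iii).

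\emph{Stable partitions.} Let $A$ be a subdomain of smallest diameter $d$, and suppose $d\le\theta H$. Cover it by $O(1)$ discs of radius $d/5$. By \eqref{long}, it has $O(1)$ neighbors. Since $\partial A\subset\Sigma$, we obtain from (M3), \eqref{compare} and (M2)
\[
|\partial A|\lesssim|\partial A\setminus\partial\Omega|\lesssim|A|/H\lesssim(d/H)\,|\partial A| .
\]
Hence all subdomains have diameter $\gtrsim H$, and \eqref{long} bounds their number.

\emph{Optimal partitions.} Call a subdomain small if its diameter is at most $\theta H/4$. By \eqref{long}, only $O(1)$ subdomains that are not small meet a disc of radius $O(H)$. Two small subdomains are never adjacent, since moving both to $P_*$ would lower the cut. Suppose that $J$ small subdomains, each with between $a$ and $2a$ elements, meet a disc of radius $\theta H/4$. Their union $A$ has diameter at most $\theta H$, satisfies $\partial A\subset\Sigma$, and is adjacent to $O(1)$ subdomains. By (M2), (M3) and \eqref{compare},
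\[
J\sqrt a\lesssim|\partial A|\lesssim|A|/H+|A|^{1/2}\lesssim\sqrt{Ja}.
\]
So $J\lesssim1$. Summing over the powers of two $a\le H^2$ gives $O(p)$ subdomains.

\emph{Branches.} It suffices to consider $B(x,r)$ with $r=\theta H/8$. By Lemma \ref{lem:compare}(iii) and averaging, some circle about $x$ of radius $t\in(r,2r)$ meets $O(1)$ edges of $\Sigma$. Let $G$ be the graph formed by the edges of $\Sigma$ that meet $B(x,t)$. By (M5), each cycle of $G$ bounds a union of subdomains contained in $B(x,t+1)$. The cycle space of $G$ thus has dimension $O(p)$, so that $\sum_v(\deg_Gv-2)\lesssim p$. Only $O(1)$ vertices of $G$ lie outside $B(x,t)$, and the others have the same degree as in $\Sigma$. Hence the degrees of the cross points in $B(x,t)$ add up to $O(p)$. A branch that meets $B(x,r)$ either meets the circle, or ends at one of these cross points, or is a cycle of $G$. There are $O(p)$ branches of each type.
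\end{proof}

The next lemma says that few small cycles run mostly along two given branches.

\begin{lemma}\label{lem:cycles}
There is a constant $C_*\ge12$ with the following property. Let $E$ and $E'$ be branches, possibly equal, and let $r\ge1$ and $t\ge C_*r$. Let $Z_i=G_i+R_i$, $i=1,\dots,J$, be cycles whose union has diameter at most $\theta H$. Suppose that the sets $G_i\subset E\cup E'$ have no edge in common pairwise, and that
\[
|G_i|\ge t,\qquad|R_i|\lesssim r,\qquad\diam Z_i\lesssim t .
\]
Then $J\lesssim\chi$. In particular, $J=0$ for a stable partition.
\end{lemma}

\begin{proof}
Let $\diam A\le\theta H$. Each edge of $\partial A\cap(E\cup E')$ not on $\partial\Omega$ lies between $A\setminus P_j$ and $P_j$, where $P_j$ is one of the at most four parts that border $E$ or $E'$. By (M3) and \eqref{compare},
\[
|\partial A|\lesssim|\partial A\setminus(E\cup E'\cup\partial\Omega)|+|A|/H+\chi|A|^{1/2}.
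\]
By (M2), $|A|/H\lesssim\theta|\partial A|$. We require $\theta$ to be small enough to absorb this term, so that
\begin{equation}\label{cycle}
|\partial A|\lesssim|\partial A\setminus(E\cup E'\cup\partial\Omega)|+\chi|A|^{1/2}.
\end{equation}
Now write $\sum_iZ_i=\partial A$. By (M5) and (M1), $|A|\lesssim Jt^2$. Moreover $|\partial A|\ge Jt-\sum_i|R_i|$, and $\partial A\setminus(E\cup E')\subset\bigcup_iR_i$. Hence \eqref{cycle} gives
\[
Jt\lesssim Jr+\chi\sqrt J\,t .
\]
For $C_*$ large the first term on the right is absorbed, and the claim follows.
\end{proof}

Let $E$ be a macro edge and $r\ge1$. We call a vertex $x$ of $E$ \emph{$r$-regular} if all vertices of $\Sigma$ in $B(x,r)$ lie on one arc of $E$ with at most $2C_*r$ edges. Otherwise we call it \emph{$r$-singular}.

\begin{lemma}\label{lem:singular}
For every macro edge $E$ and every $r\ge1$, the $r$-singular vertices of $E$ are covered by $O(p^2)$ discs of radius $r$.
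\end{lemma}

\begin{proof}
Fix a constant $\theta_1>0$, small compared with $\theta$. If $r>\theta_1H$, all of $E$ is covered by $O(1)$ discs, by Lemma \ref{lem:compare}(ii). Let then $r\le\theta_1H$. Call an arc \emph{short} if it is not closed and has at most $\theta_1H$ edges. For vertices $x,y$ of a short arc $\sigma$, let $\sigma_{xy}$ be the portion between them. For any vertices with $|x-y|\le r$, let $\beta_{xy}$ be a path given by (M4). By the choice of $\theta_1$, each family of cycles below has a union of diameter at most $\theta H$. Put $t_j=2^jC_*r$ for $j\ge0$.

\emph{Step 1: two arcs.} Let $\sigma,\sigma'$ be short arcs with no common edge. We show that the vertices of $\sigma$ within distance $r$ of a vertex of $\sigma'$ are covered by $O(p)$ discs of radius $r$.

Let $\mathcal C$ be the set of pairs $c=(x,y)$ of vertices $x\in\sigma$, $y\in\sigma'$ with $|x-y|\le r$. We give it the metric
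\[
\mathsf d\big((x,y),(x',y')\big)=\max\{|\sigma_{xx'}|,|\sigma'_{yy'}|\}.
\]
Starting from large $j$, choose maximal subsets $\mathcal N_j\supset\mathcal N_{j+1}$ of $\mathcal C$ with mutual distances at least $t_j$. For $t_j>\theta_1H$ we have $|\mathcal N_j|\le1$. Each $c=(x,y)\in\mathcal N_j\setminus\mathcal N_{j+1}$ has a partner $c'=(x',y')\in\mathcal N_{j+1}$ with $t_j\le\mathsf d(c,c')<2t_j$. This gives the cycle
\[
G_c+R_c,\qquad G_c=\sigma_{xx'}\cup\sigma'_{yy'},\qquad R_c=\beta_{xy}+\beta_{x'y'},
\]
which has diameter $O(t_j)$, with $|G_c|\ge t_j$ and $|R_c|\lesssim r$.

Each $G_c$ shares edges with only $O(1)$ of the others. To see this, divide $\sigma$ and $\sigma'$ into consecutive blocks of $\lfloor t_j/2\rfloor$ edges, the last ones possibly shorter. If $G_{\tilde c}$ meets $G_c$, both vertices of $\tilde c$ are within distance $O(t_j)$ of $x$. By Lemma \ref{lem:compare}(iii), only $O(1)$ blocks come that close. Each pair of blocks contains at most one member of $\mathcal N_j$.

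We can therefore select a fixed fraction of the $G_c$ with no common edges. Lemma \ref{lem:cycles} gives $|\mathcal N_j\setminus\mathcal N_{j+1}|\lesssim\chi$, whence $|\mathcal N_0|\lesssim p$. Every member of $\mathcal C$ is at distance less than $C_*r$ from $\mathcal N_0$, and the claim follows.

\emph{Step 2: one arc.} Let $\sigma$ be short. Consider the pairs of its vertices with $|x-y|\le r$ and $t_j\le|\sigma_{xy}|<2t_j$. Choose a maximal family of them whose arcs $\sigma_{xy}$ have no common edges. By Lemma \ref{lem:cycles}, applied to the cycles $\sigma_{xy}+\beta_{xy}$, it has $O(\chi)$ members. The arc of every other pair overlaps one of the chosen arcs. Divide $\sigma$ into blocks of $\lfloor t_j/3\rfloor$ edges. Then $x$ and $y$ always lie in two different blocks, out of a collection of $O(\chi)$ blocks. Apply Step 1 to these pairs of blocks and sum over $j$. We find that the vertices $x\in\sigma$ for which some $y\in\sigma$ satisfies $|x-y|\le r$ and $|\sigma_{xy}|\ge C_*r$ are covered by $O(p^2)$ discs of radius $r$.

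\emph{Step 3.} Divide each branch into short arcs, all but at most two of which have $\lfloor\theta_1H\rfloor$ edges. By Lemmas \ref{lem:compare} and \ref{lem:count}, $E$ consists of $O(1)$ of these arcs, and $O(p)$ of them come within distance $r$ of $E$. Apply Step 2 to each arc $\sigma$ of $E$, and Step 1 to $\sigma$ and each other nearby arc. This gives $O(p^2)$ discs. If $x\in\sigma$ lies in none of them, every vertex of $\Sigma$ in $B(x,r)$ lies on $\sigma$, fewer than $C_*r$ edges from $x$. So $x$ is $r$-regular.
\end{proof}

\subsection{The condition number}

Let $\mathcal D_r$ be the family of discs of \emph{diameter} $r$ centered at the points of $(r/4)\mathbb Z^2$. Every disc of radius $r/4$ is contained in one of them. For a function $u$ on the vertices of $\Sigma$, let $\osc(u,B)$ be its oscillation over those vertices that lie in $B$, or zero if there are none. The following consequence of Whitney's construction holds for any partition.

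\begin{lemma}\label{lem:whitney}
Let $x_0$ be a vertex of $\Sigma$ and $R\ge1$. Let $u$ be a function on the vertices of $\Sigma$ that vanishes on $\partial\Omega$ and outside $B(x_0,R)$. Then $u$ has an extension $z\in V_h$ that is linear on each edge, vanishes outside $B(x_0,3R)$, and satisfies
\[
|z|_{1,\Omega}^2\lesssim\max|u|^2+\sum_r\sum_{B\in\mathcal D_r}\osc(u,B)^2,
\]
where $r$ runs over the powers of two with $1\le r\lesssim R$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices of $\Sigma$ and $g$ the Whitney extension of $u$ from $F$ \cite[Chapter VI, Section 2.2]{Stein}. By its construction, $g(x)$ is a convex combination of values of $u$ in $B_x=B(x,C\dist(x,F))$, and $|\nabla g(x)|\lesssim\osc(u,B_x)/\dist(x,F)$ outside $F$. Put $d(x)=1+\dist(x,F)$. For an edge $e$ with endpoint $x$ it follows that
\[
|\delta_eg|\lesssim\osc\big(u,B(x,C'd(x))\big)/d(x).
\]
Here we use the first property if $d(x)\le4$ and the second otherwise. The disc on the right lies in some $B\in\mathcal D_r$ with $r\simeq d(x)$, and each such $B$ serves $O(r^2)$ edges. So the sum of $|\delta_eg|^2$ over the edges that meet $B(x_0,2R)$ is bounded by a constant times the double sum in the statement.

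Let $0\le\eta\le1$ be equal to $1$ on $B(x_0,R)$ and to $0$ outside $B(x_0,2R)$, with $|\nabla\eta|\le1/R$. Let $z$ be equal to $\eta g$ at the vertices, linear on the edges and harmonic in the elements. Then $|\delta_ez|\le|\delta_eg|+\max|u|/R$ on the $O(R^2)$ edges that meet $B(x_0,2R)$, and $z=0$ on the others. We conclude by \eqref{local2}.
\end{proof}

We now obtain a trace estimate from this extension. The argument is a form of the classical reciprocity between conjugate extremal lengths \cite{Ahlfors}.

\begin{lemma}\label{lem:osc}
Let $E\subset\partial\oml$ be a macro edge, $\sigma$ an arc of $E$ with $R$ edges, and $x$ a vertex of $\sigma$. For all $v\in V_h^\ell$,
\[
\big(\max_\sigma v-\min_\sigma v\big)^2\lesssim p^2L\,|v|^2_{1,\oml\cap B(x,3R)} .
\]
\end{lemma}

\begin{proof}
By \eqref{local1}, it suffices to bound $|\bar v_e-\bar v_{e'}|$ for distinct edges $e,e'$ of $\sigma$. Let $u=1$ at the vertices of $\sigma$ that lie between the midpoints of $e$ and $e'$, and $u=0$ at all other vertices of $\Sigma$. The former have degree two in $\Sigma$, so $e$ and $e'$ are the only edges of $\Sigma$ along which $u$ changes.

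If $B\in\mathcal D_r$ and $\osc(u,B)\ne0$, then $B$ contains a vertex $y$ with $u(y)=1$ and a vertex where $u=0$. Either $y$ is $r$-singular, or an arc of $E$ through $y$ with $O(r)$ edges contains $e$ or $e'$. By Lemma \ref{lem:singular}, there are $O(p^2)$ such discs for each $r$. Since $R\lesssim H$, the extension $z$ of Lemma \ref{lem:whitney} satisfies $|z|^2_{1,\Omega}\lesssim p^2L$.

Apply Green's formula on each element of $\oml$. The contributions of the edges interior to $\oml$ cancel, so that, with $\partial_\tau$ the tangential derivative,
\[
\int_{\oml}(\partial_1v\,\partial_2z-\partial_2v\,\partial_1z)=\int_{\partial\oml}v\,\partial_\tau z=\pm(\bar v_e-\bar v_{e'}).
\]
For the last equality, $\oml$ stays on one side of $E$, and $z$ rises linearly by $1$ along one of the two edges and falls by $1$ along the other. As $z$ vanishes outside $B(x,3R)$, the Cauchy--Schwarz inequality completes the proof.
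\end{proof}

\begin{lemma}\label{lem:ED}
For all $w\in\tW$ we have $s(\ED w,\ED w)\lesssim p^6L^2\,s(w,w)$.
\end{lemma}

\begin{proof}
Let $E$ be a macro edge between $\oml$ and $\omm$. The jump $u=w^\ell-w^m$ vanishes at the endpoints of $E$, and we extend it by zero to $\Sigma$. For a set $U$ put
\[
Q_E(U)=|w^\ell|^2_{1,\oml\cap U}+|w^m|^2_{1,\omm\cap U}.
\]
Let $U_E$ be a disc of radius $CH$ centered on $E$, with $C$ so large that it contains all the discs used below. Lemma \ref{lem:osc} with $\sigma=E$ gives
\begin{equation}\label{sup}
\max|u|^2\lesssim p^2L\,Q_E(U_E).
\end{equation}

Fix $r$ with $1\le r\lesssim H$, and let $B\in\mathcal D_r$. If $B$ contains no vertex of $E$, then $\osc(u,B)=0$. If $B$ contains an $r$-regular vertex of $E$, all vertices of $\Sigma$ in $B$ lie on an arc of $E$ with $O(r)$ edges. Lemma \ref{lem:osc} then gives $\osc(u,B)^2\lesssim p^2L\,Q_E(B^*)$, where $B^*$ is a concentric disc of radius $O(r)$. These discs have bounded overlap. By Lemma \ref{lem:singular}, only $O(p^2)$ discs remain, and for them we use \eqref{sup}. Altogether,
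\[
\sum_{B\in\mathcal D_r}\osc(u,B)^2\lesssim p^4L\,Q_E(U_E).
\]
We extend the vertex values of $u$ by Lemma \ref{lem:whitney}, where $O(L)$ values of $r$ occur. To this extension we add the elementwise harmonic function that equals $u-I_eu$ on each edge $e$ of $E$ and zero on all other edges. By \eqref{local1} and \eqref{local2}, its squared seminorm is $O(L^2Q_E(U_E))$. We obtain $z_E\in V_h$, supported in $U_E$, with
\[
z_E=u\ \text{ on }\Sigma,\qquad|z_E|^2_{1,\Omega}\lesssim p^4L^2\,Q_E(U_E).
\]

On $\partial\oml$ we have $w^\ell-\ED w=\sum_{E\subset\partial\oml}\pm d_E^{m}z_E$, where $\omm$ is the subdomain across $E$. By Lemma \ref{lem:count}, each point lies in $O(p)$ of the discs $U_E$. Using the minimality of the discrete extension and \eqref{weights}, we get
\begin{align*}
s(w-\ED w,w-\ED w)&\lesssim p\sum_E\min\{\rho_\ell,\rho_m\}\,|z_E|^2_{1,\Omega}\\
&\lesssim p^5L^2\sum_E\Big(\rho_\ell|w^\ell|^2_{1,\oml\cap U_E}+\rho_m|w^m|^2_{1,\omm\cap U_E}\Big)\lesssim p^6L^2\,s(w,w).
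\end{align*}
The triangle inequality gives the result.
\end{proof}

Since $\Omega$ is covered by $O(n/M)$ discs of radius $H$, and $n/M\le N$, Lemma \ref{lem:count} shows that there are $O(pN)$ macro edges. Combining Lemma \ref{lem:ED} with \eqref{omega} and restoring $h$, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:mesh}, \ref{ass:stab} and \ref{ass:rho} hold, let $H=h\sqrt M$, and let $\kappa$ be the condition number of BDDC or of FETI-DP.
\begin{enumerate}[(i)]
\item If the partition is optimal with tolerance $\varepsilon$, there are $O(N(1+\log(H/h)))$ primal vertices and
\[
\kappa\lesssim(1+\log(H/h))^6\,(1+\log(Hk^2/h))^2 .
\]
\item If the partition is stable with constant $\Lambda$, there are $O(N)$ primal vertices and
\[
\kappa\lesssim(1+\log(Hk^2/h))^2 .
\]
\end{enumerate}
The constants depend on the partition only through $\varepsilon$ or $\Lambda$, respectively. They are independent of $h$, $M$, $N$ and the numbers $\rho_\ell$.
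\end{theorem}

\begin{remark}
The exponent in (ii) is the one known to be sharp for regular decompositions \cite{Brenner}. We do not claim that the exponent in (i) is sharp. Only local optimality is used in (i), since every competitor in the proof differs from $\pi$ on at most $2M$ elements.
\end{remark}

\subsection{Extension to deluxe scaling and to prescribed interfaces}\label{sec:ext}

Let $\pi$ be stable. Split $\oml$ by Lemma \ref{lem:split}, with $a\simeq H^2$, into sets $A_t$ of diameter at most $\theta H$. Each borders $O(1)$ subdomains, so (M3) and \eqref{compare} give $|\partial A_t|\lesssim\cut(A_t,\oml\setminus A_t)+|A_t|/H$. Summing, we obtain
\begin{equation}\label{perimeter}
|\oml|^{1/2}\lesssim|\partial\oml|\lesssim|\oml|/H\le H ,
\end{equation}
which is trivial for bounded $H$. So every subdomain has $\simeq M$ elements, diameter $\simeq H$ and $O(1)$ macro edges.

It follows that Theorem \ref{thm:main}(ii) also holds for the deluxe scaling \cite{DW}. Indeed, this scaling chooses the average on each macro edge so as to minimize the energy of the contribution of that edge to $w-\ED w$. That energy is therefore at most a constant times $\min\{\rho_\ell,\rho_m\}|z_E|^2_{1,\Omega}$, and each subdomain receives $O(1)$ contributions.

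Next, suppose that $\Omega$ consists of materials $D$ that are unions of elements and are partitioned separately. Assume that they are uniformly Lipschitz at scale $H$: within a distance $\simeq H$ of each of its boundary points, $D$ is the region on one side of a graph with bounded Lipschitz constant. Then Theorem \ref{thm:main}(ii) holds when \eqref{stable} is required only for parts in the same material.

To see this, note that $O(1)$ materials meet a disc of radius $H$, and that (M1) and (M3) hold with $D$ in place of $\Omega$. Hence Lemma \ref{lem:compare}(i) and (iii), the count of subdomains and \eqref{perimeter} hold in each material. The bound \eqref{perimeter} replaces Lemma \ref{lem:compare}(ii). Inequality \eqref{cycle} holds for $A\cap D$ with $\partial D$ in place of $\partial\Omega$, and summing over $D$ gives it for $A$. The rest of the proof is unchanged.

\begin{remark}
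The proof uses the quasi-uniformity of the tessellation, and it is specific to two dimensions. In three dimensions it gives no control on the curves along which three subdomains meet, and we make no claim in that case.
\end{remark}

\section{Realizing a stable partition}\label{sec:realize}

Partitioners rely on heuristics and need not return an optimal or a stable partition. Stability can be enforced afterwards. The step that we use is a variant of the flow based refinement between pairs of parts found in existing partitioners \cite{SS}.

\begin{proposition}\label{prop:refine}
Let $0<\varepsilon\le1$, and let $\pi_0$ be any partition into $N\le n$ parts of at most $M_0$ elements, with $4/\varepsilon\le M_0\le n$. In time polynomial in $n$ one can compute a partition $\pi$ into $N$ parts such that $\cut(\pi)\le\cut(\pi_0)$, and $\pi$ is admissible and stable with
\[
M\le(1+\varepsilon)M_0,\qquad\Lambda\le C(\gamma_0)\,\varepsilon^{-1/2}.
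\]
\end{proposition}

\begin{proof}
Put $a=\lfloor\varepsilon M_0/4\rfloor$ and $M=M_0+4a$. Let $\lambda$ be the power of two with $2C_s/\sqrt a\le\lambda<4C_s/\sqrt a$, and define
\[
\Phi(\pi)=\cut(\pi)+\lambda\sum_i\max\{0,\,|P_i|-M_0-2a\}.
\]
Starting from $\pi_0$, perform either of the following moves as long as one is possible.
\begin{enumerate}[(a)]
\item If $|P_i|>M$, take $A\subset P_i$ as in the second part of Lemma \ref{lem:split} and move it to a smallest part.
\item If $A\subset P_i$ and $j\ne i$ satisfy $\cut(A,P_j)>\cut(A,P_i\setminus A)+\lambda|A|$, move $A$ to $P_j$.
\end{enumerate}
In (a) the receiving part has at most $n/N\le M_0$ elements beforehand. So the penalty falls by $\lambda|A|$, while the cut rises by at most $\lambda|A|/2$. In (b) the cut falls by more than $\lambda|A|$, while the penalty rises by at most $\lambda|A|$. Each move thus lowers $\Phi$. Now $\Phi$ is a nonnegative integer multiple of $\min\{1,\lambda\}$, and $\Phi(\pi_0)=\cut(\pi_0)\lesssim n$. Hence there are $O(n^{3/2})$ moves.

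The set in (a) is found by trying the $O(n^2)$ combinatorially different translations of the grid. For given $i$ and $j$, a set as in (b) exists exactly when
\[
\min_{A\subset P_i}\Big(\cut(A,P_i\setminus A)+\lambda|A|+\cut(P_i\setminus A,P_j)\Big)<\cut(P_i,P_j).
\]
This is a minimum cut problem between a source and a sink. Its network is the adjacency graph of $P_i$, with each element $K$ joined to the source with capacity $\cut(\{K\},P_j)$ and to the sink with capacity $\lambda$. One maximum flow computation solves it.

When no move is possible, $\pi$ is admissible and \eqref{stable} holds with $\Lambda=\max\{1,\lambda\sqrt M\}\le C(\gamma_0)\varepsilon^{-1/2}$. Finally, $\cut(\pi)\le\Phi(\pi)\le\cut(\pi_0)$.
\end{proof}

The proof also shows that every partition for which no transfer of a set between two parts lowers $\Phi$ is admissible and stable. In particular, \eqref{classical} holds for every minimizer of the cut when the load bound is imposed through the penalty in $\Phi$.

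\section{A counterexample}\label{sec:example}

Theorem \ref{thm:main} fails if the cut is merely close to optimal, or if only moves of single elements are excluded. This is so for every scaling that acts on each macro edge separately. By this we mean that $\ED w=D_Ew^\ell+(I-D_E)w^m$ at the nodes interior to $E$, with an arbitrary matrix $D_E$.

\begin{proposition}\label{prop:example}
Let $N\ge4$ be a perfect square and $q\ge8$ a multiple of $4$. Let $\Omega$ be a square divided into $Nq^2$ equal square elements, and let $k=1$ and $\rho=1$. There is a partition into $N$ connected parts of at most $q^2+q$ elements such that:
\begin{enumerate}[(i)]
\item its cut is at most $1+1/N$ times the smallest cut of a partition into $N$ equal parts;
\item no move of a single element lowers the cut;
\item for every choice of the matrices $D_E$, the BDDC condition number is $\gtrsim q\simeq H/h$.
\end{enumerate}
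\end{proposition}

\begin{proof}
A set of $q^2$ elements has at least $4q$ boundary edges. So the partition into $q\times q$ squares has the smallest cut among partitions into equal parts, namely $2(N-\sqrt N)q\ge Nq$. Choose coordinates in which three of the squares are
\[
\Omega^1=[-q,0]\times[0,q],\qquad\Omega^2=[0,q]^2,\qquad\Omega^3=[0,q]\times[-q,0].
\]
With $T=q/2$, move the strip $[0,T]\times[0,2]$ from $\Omega^2$ to $\Omega^1$. The cut grows by $T$, which proves (i). Every element still has at least two of its at most four neighbors in its own part, which proves (ii).

The BDDC operator is $\ED\ED^*$, the adjoint being taken with respect to $s$. Its largest eigenvalue is $\omega$. It has the eigenvalue $1$ on $\hW\cap(\ker\ED)^\perp$, and this space is nontrivial because $\dim\hW-\dim\ker\ED$ is the number of primal vertices, compare \cite{BS}. So the condition number equals $\omega$.

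Let $E$ be the macro edge between $\Omega^1$ and $\Omega^2$, on which $\ED w=D_Ew^1+(I-D_E)w^2$. Put $\phi(x)=\max\{0,1-|2x_1/T-1|\}$ and $\|v\|^2=\sum_{0<i<T}v(i,2)^2$. By \eqref{local1} and \eqref{local2}, the energy of a discrete function $v$ is equivalent to $\sum_e|\delta_ev|^2$.

First let $w^1=\phi$ on $\partial\Omega^1$, with all other components zero. Then $w\in\tW$ and $s(w,w)\lesssim1/q$. The function $\ED w$ equals $D_E\phi$ on $E$ and vanishes on the upper side of $\Omega^2$. Summing along the vertical grid lines of $\Omega^2$, we get
\[
\|D_E\phi\|^2\lesssim q\,s(\ED w,\ED w)\lesssim\omega .
\]
Next let $w^2=\phi(x)(q-x_2)/(q-2)$ on $\partial\Omega^2$, with all other components zero. Then $w\in\tW$ and $s(w,w)\lesssim1$. Now $\ED w$ equals $(I-D_E)\phi$ on $E$ and vanishes on the lower side of the strip. Summing across the strip, we get
\[
\|(I-D_E)\phi\|^2\lesssim s(\ED w,\ED w)\lesssim\omega .
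\]
Hence $q\simeq\|\phi\|^2\lesssim\omega$, which is (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, 1973.

\bibitem{AR} K. Andreev and H. R\"acke, Balanced graph partitioning, \emph{Theory Comput. Syst.} 39 (2006), 929--939.

\bibitem{BCMP} I. Babu\v ska, A. Craig, J. Mandel and J. Pitk\"aranta, Efficient preconditioning for the $p$-version finite element method in two dimensions, \emph{SIAM J. Numer. Anal.} 28 (1991), 624--661.

\bibitem{basicVEM} L. Beir\~ao da Veiga, F. Brezzi, A. Cangiani, G. Manzini, L.~D. Marini and A. Russo, Basic principles of virtual element methods, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 199--214.

\bibitem{BPP} S. Bertoluzza, M. Pennacchio and D. Prada, BDDC and FETI-DP for the virtual element method, \emph{Calcolo} 54 (2017), 1565--1593.

\bibitem{BPP3} S. Bertoluzza, M. Pennacchio and D. Prada, FETI-DP for the three dimensional virtual element method, \emph{SIAM J. Numer. Anal.} 58 (2020), 1556--1591.

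\bibitem{Brenner} S.~C. Brenner, Analysis of two-dimensional FETI-DP preconditioners by the standard additive Schwarz framework, \emph{Electron. Trans. Numer. Anal.} 16 (2003), 165--185.

\bibitem{BS} S.~C. Brenner and L.-Y. Sung, BDDC and FETI-DP without matrices or vectors, \emph{Comput. Methods Appl. Mech. Engrg.} 196 (2007), 1429--1435.

\bibitem{Calvo} J.~G. Calvo, An overlapping Schwarz method for virtual element discretizations in two dimensions, \emph{Comput. Math. Appl.} 77 (2019), 1163--1177.

\bibitem{CH} J.~G. Calvo and C. Herrera, A two-level preconditioner for discontinuous virtual element methods with irregular subdomains, arXiv:2610.18580, 2026.

\bibitem{DS} G. David and S. Semmes, Quasiminimal surfaces of codimension 1 and John domains, \emph{Pacific J. Math.} 183 (1998), 213--277.

\bibitem{Dohrmann} C.~R. Dohrmann, A preconditioner for substructuring based on constrained energy minimization, \emph{SIAM J. Sci. Comput.} 25 (2003), 246--258.

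\bibitem{DKW} C.~R. Dohrmann, A. Klawonn and O.~B. Widlund, Domain decomposition for less regular subdomains: overlapping Schwarz in two dimensions, \emph{SIAM J. Numer. Anal.} 46 (2008), 2153--2168.

\bibitem{DW} C.~R. Dohrmann and O.~B. Widlund, A BDDC algorithm with deluxe scaling for three-dimensional $H(\mathrm{curl})$ problems, \emph{Comm. Pure Appl. Math.} 69 (2016), 745--770.

\bibitem{Farhat} C. Farhat, M. Lesoinne, P. LeTallec, K. Pierson and D. Rixen, FETI-DP: a dual-primal unified FETI method, part I, \emph{Internat. J. Numer. Methods Engrg.} 50 (2001), 1523--1544.

\bibitem{GRST} G. Goranci, H. R\"acke, T. Saranurak and Z. Tan, The expander hierarchy and its applications to dynamic graph algorithms, \emph{Proc. SODA}, 2021.

\bibitem{KK} G. Karypis and V. Kumar, A fast and high quality multilevel scheme for partitioning irregular graphs, \emph{SIAM J. Sci. Comput.} 20 (1998), 359--392.

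\bibitem{KRW} A. Klawonn, O. Rheinbach and O.~B. Widlund, An analysis of a FETI-DP algorithm on irregular subdomains in the plane, \emph{SIAM J. Numer. Anal.} 46 (2008), 2484--2504.

\bibitem{LT} C. Labourie and Y. Teplitskaya, Optimal regularity for quasiminimal sets of codimension one in $\mathbb R^2$ and $\mathbb R^3$, arXiv:2411.07210, 2024.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MS} J. Mandel and B. Soused\'ik, BDDC and FETI-DP under minimalist assumptions, \emph{Computing} 81 (2007), 269--280; arXiv:0708.4031.

\bibitem{PBPL} D. Prada, S. Bertoluzza, M. Pennacchio and M. Livesu, FETI-DP preconditioners for the virtual element method on general 2D meshes, arXiv:1804.09959, 2018.

\bibitem{SS} P. Sanders and C. Schulz, Engineering multilevel graph partitioning algorithms, \emph{Proc. ESA}, 2011.

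\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{TW} A. Toselli and O. Widlund, \emph{Domain Decomposition Methods: Algorithms and Theory}, Springer, 2005.

\end{thebibliography}

\end{document}
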